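\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}

\begin{document}

\title[Chern plethysm and the strong maximal rank conjecture]
{Chern plethysm and the existence half\\ of the strong maximal rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

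\begin{abstract}
The {\em strong maximal rank conjecture} of Aprodu and Farkas predicts the
dimension of the locus of linear series $(L,V)$ on a general curve for which
the multiplication map $\Sym^m V \to H^0(L^m)$ fails to have maximal rank.
We prove the existence half of this conjecture in all cases: whenever the
predicted dimension is nonnegative, the locus is nonempty. This holds for every
$m \geq 2$ and on every smooth curve. The class of the locus is an alternating
sum of Chern plethysms. We remove the signs by twisting with a multiple of the
theta divisor, and then combine the Schur positivity of Chern plethysm with a
nonvanishing property of Laguerre Wronskians. The same argument produces linear
series whose multiplication maps have higher corank.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Let $C$ be a smooth projective complex curve of genus $g$. A {\em linear series}
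of degree $d$ and dimension $r$ on $C$ is a pair $(L,V)$, where $L$ is a line
bundle of degree $d$ and $V \subseteq H^0(C,L)$ is a subspace of dimension $r+1$.
These pairs form a projective variety $G^r_d(C)$. For a general curve, its
dimension is the {\em Brill--Noether number}
\begin{equation}
\rho \coloneqq g - (r+1)(g-d+r).
\end{equation}
For each $m \geq 2$, a linear series has a {\em multiplication map}
\begin{equation}
\phi_{L,V} : \Sym^m V \longrightarrow H^0(C, L^{m}),
\end{equation}
whose kernel consists of the degree $m$ forms vanishing on the image of $C$ in
$\PP^r$. When $md > 2g-2$, the source and target have dimensions
\begin{equation}
A \coloneqq \binom{r+m}{m} \quad \text{and} \quad B \coloneqq md+1-g.
\end{equation}
Let $\Sigma \subseteq G^r_d(C)$ be the locus where $\phi_{L,V}$ is neither
injective nor surjective. Its expected codimension is
\begin{equation}
N \coloneqq |A-B|+1.
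\end{equation}
For example, when $g=d=60$, $r=7$ and $m=3$, we have $\rho=4$, $A=120$, $B=121$
and $N=2$. One therefore expects a two-dimensional family of these series to send
$C$ into a cubic hypersurface.

Larson's maximal rank theorem \cite{Larson} states that a general series on a
general curve does not lie in $\Sigma$. Aprodu and Farkas proposed a much finer
statement.

\begin{conjecture}
\label{smrc}
(Aprodu--Farkas \cite[Conj. 5.4]{AF})
Let $m \geq 2$, let $g-d+r \geq 0$, and let $0 \leq \rho < r-2$. On a general curve
of genus $g$, the locus $\Sigma$ has dimension $\rho-N$, where a negative
dimension means that $\Sigma$ is empty.
\end{conjecture}

Like the Brill--Noether theorem, this conjecture has two halves. The
{\em existence half} says that $\Sigma \neq \varnothing$ when $N \leq \rho$. The
other half is the upper bound $\dim \Sigma \leq \rho - N$.

Most work has concerned the upper bound. Cases of it in genus $22$ and $23$ are due
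to Farkas--Jensen--Payne \cite{FJP} and Liu--Osserman--Teixidor i Bigas--Zhang
\cite{LOTZ}, and a case in genus $13$ is proved in \cite{FJP13}. Robu \cite{Robu}
has recently studied the conjecture in $\PP^3$ and $\PP^4$, and Vogt \cite{Vogt}
surveys its status. The closest work to ours is that of Cotterill,
Gon\c{c}alves Neto and Zhang \cite{CNZ}. They computed the class of $\Sigma$ for
$m=2$ and proved the existence half in a range of cases by showing that this class
is nonzero.

In this paper we prove the existence half completely.

\begin{theorem}
\label{main}
Let $m \geq 2$, let $g-d+r \geq 0$, and suppose $N \leq \rho < r-2$. On every
smooth projective complex curve of genus $g$, the locus $\Sigma$ is nonempty and
has dimension at least $\rho-N$.
\end{theorem}

We do not prove the upper bound. Most of Theorem~\ref{main} follows from a
criterion which allows any corank and does not require $\rho<r-2$. Throughout the
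paper we write
\begin{equation}
a \coloneqq r+1, \qquad s \coloneqq g-d+r, \qquad b \coloneqq a+s.
\end{equation}

\begin{theorem}
\label{all-ranks}
Let $m \geq 2$, $s \geq 0$ and $md>2g-2$. Let $0 \leq k < \min(A,B)$ and put
$n \coloneqq (A-k)(B-k)$. Suppose that $n \leq \rho$ and
\begin{equation}
\label{general-criterion}
\sqrt{A+B-k-1} \; > \; \sqrt{m(b+n-1)} + (1+\sqrt{m})\sqrt{n-1}.
\end{equation}
On every smooth projective complex curve of genus $g$, the locus
$\Sigma_k \subseteq G^r_d(C)$ where $\phi_{L,V}$ has rank at most $k$ is nonempty
and has dimension at least $\rho-n$.
\end{theorem}

Our method comes from work of Billey, Rhoades and Tewari \cite{BRT}. They study
{\em Chern plethysm}, the evaluation of a symmetric function at the Chern roots of
a bundle such as $\wedge^m \EEE$ or $\Sym^m \EEE$. Using a theorem of Pragacz
\cite{Pragacz}, they deduce the Schur positivity of products of linear forms whose
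Schur coefficients are not known explicitly. The class of $\Sigma_k$ is built from
Chern plethysms of this kind, and we will need nothing about their coefficients
except that they are nonnegative.

There is one obstacle. The bundle with fibers $H^0(C,L^m)$ has negative first Chern
class, so these plethysms occur with alternating signs. We twist the source and the
target of $\phi_{L,V}$ by the same multiple of the theta divisor, which leaves the
class unchanged. The Schur numbers of both twisted bundles turn out to be
Wronskians of Laguerre polynomials. For the source they are evaluated to the right
of all real zeros, and for the target to the left. Inequality
\eqref{general-criterion} says that one twist achieves both at once.

The paper is organized as follows. {\bf Section~\ref{Background}} collects what we
need about Chern plethysm and linear series. In {\bf Section~\ref{Twisting}} we
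study the twisted bundles and prove Theorem~\ref{all-ranks}. In
{\bf Section~\ref{Higher}} we deduce Theorem~\ref{main} for $m \geq 3$. In
{\bf Section~\ref{Quadrics}} we treat $m=2$. There Theorem~\ref{all-ranks} covers
all $r \geq 32$, and the finitely many remaining cases are settled by arithmetic.
{\bf Section~\ref{Open}} poses some open problems.

\section{Background}
\label{Background}

We follow \cite{Macdonald} for symmetric functions, \cite{Fulton} for intersection
theory, and \cite{ACGH} for curves.

\subsection{Partitions and Schur polynomials}
Let $\mu$ be a partition with $\ell(\mu)$ parts. We write $H_\mu$ for the product of
its hook lengths and set
\begin{equation}
(\beta)_\mu \coloneqq \prod_{(i,j) \in \mu} (\beta+j-i).
\end{equation}
The Schur polynomial $s_\mu$ in $\beta$ variables satisfies
$s_\mu(1,\dots,1) = (\beta)_\mu/H_\mu$. If all power sums other than $p_1$ are set
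to zero, then $s_\mu$ becomes $p_1^{|\mu|}/H_\mu$.

Lascoux \cite{Lascoux} found the effect of translating the variables (see also
\cite[I.3, Ex. 10]{Macdonald}). For $\ell(\mu) \leq \beta$,
\begin{equation}
\label{lascoux}
s_\mu(x_1+t, \dots, x_\beta+t) = \sum_{\nu \subseteq \mu}
d^{\beta}_{\mu\nu} \, t^{|\mu|-|\nu|} s_\nu(x_1,\dots,x_\beta),
\qquad
d^{\beta}_{\mu\nu} \coloneqq
\det \left( \binom{\mu_i+\beta-i}{\nu_j+\beta-j} \right).
\end{equation}
The $\beta \times \beta$ matrix here is block triangular, so we may restrict to
$1 \leq i,j \leq \ell(\mu)$. Taking factorials out of its rows and columns gives
\begin{equation}
\label{content-form}
d^{\beta}_{\mu\nu} = \frac{(\beta)_\mu}{(\beta)_\nu}
\det\left( \frac{1}{(\mu_i-\nu_j-i+j)!} \right).
\end{equation}

\subsection{Chern plethysm}
If $\EEE$ is a vector bundle with Chern roots $x_1,\dots,x_a$ and $F$ is a symmetric
function, then $F(\EEE)$ denotes $F(x_1,\dots,x_a)$. The Chern roots of
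$\Sym^m \EEE$ are the sums $x_{i_1}+\cdots+x_{i_m}$ with $i_1 \leq \cdots \leq i_m$.
For a real cohomology class $\delta$ of degree two, the {\em twist}
$\EEE\langle\delta\rangle$ is the formal bundle with Chern roots $x_i+\delta$.

\begin{theorem}
\label{pragacz}
(Pragacz \cite[Cor. 7.2]{Pragacz}, see also \cite[Sec. 3]{BRT})
For every partition $\lambda$ and all $m, a \geq 1$, there are nonnegative integers
$c_\mu$, indexed by partitions with $|\mu|=|\lambda|$ and $\ell(\mu) \leq a$, such
that
\begin{equation*}
s_\lambda(\Sym^m \EEE) = \sum_\mu c_\mu \, s_\mu(\EEE)
\end{equation*}
as polynomials in the Chern roots $x_1,\dots,x_a$ of $\EEE$.
\end{theorem}

This rests on the positivity theorem of Fulton and Lazarsfeld \cite{FL}. Since it
is an identity of polynomials, it also applies to twists.

\subsection{Degeneracy loci}
Let $\EEE \to \FFF$ be a map of bundles of ranks $A$ and $B$. Put $u = A-k$ and
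$v = B-k$. The Thom--Porteous class of the locus where the rank is at most $k$ is
\begin{equation}
\label{porteous}
Z_k = \sum_{\nu \subseteq (u^v)} s_\nu(\FFF) \cdot s_{\tilde\nu}(\EEE^*),
\end{equation}
where $\tilde\nu$ is the conjugate of the complement of $\nu$ in the rectangle
$(u^v)$. On a variety $X$, the class $Z_k \cap [X]$ is represented by a cycle
supported on this locus \cite[Thm. 14.4]{Fulton}.

The class $Z_k$ is the pushforward of the top Chern class of
$\mathcal{K}^* \otimes \FFF$ from the Grassmann bundle of $u$-planes
$\mathcal{K} \subseteq \EEE$. If $\EEE$ and $\FFF$ have Chern roots $\epsilon_i$ and
$y_j$, this gives
\begin{equation*}
Z_k = \sum_{|S|=u}
\frac{\prod_{i \in S}\prod_{j=1}^B (y_j-\epsilon_i)}
{\prod_{i \in S, \, i' \notin S} (\epsilon_{i'}-\epsilon_i)}.
\end{equation*}
Only differences of roots occur. Hence $Z_k$ is unchanged when $\EEE$ and $\FFF$ are
twisted by the same class.

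\subsection{Linear series}
Assume $s \geq 0$, $\rho \geq 0$ and $md>2g-2$. Fix a point $P \in C$ and a
Poincar\'e bundle $\LLL$ on $C \times \Pic^d(C)$ which is trivial along
$\{P\} \times \Pic^d(C)$. Let $\pi$ be the projection to $\Pic^d(C)$ and let $\theta$
be the theta class, so that $\int \theta^g = g!$. For $t \gg 0$, the sheaves
\begin{equation*}
\HHH \coloneqq \pi_* \LLL(tP) \quad \text{and} \quad \FFF \coloneqq \pi_* \LLL^m
\end{equation*}
are vector bundles. By Grothendieck--Riemann--Roch, computed as in
\cite[VIII.2]{ACGH}, their Chern characters are $(a-s+t)-\theta$ and $B-m^2\theta$.
In particular,
\begin{equation}
\label{picard}
s_\nu(\HHH^*) = \frac{\theta^{|\nu|}}{H_\nu}, \qquad
s_\nu(\FFF) = \frac{(-m^2\theta)^{|\nu|}}{H_\nu}.
\end{equation}

Let $\VVV$ be the tautological subbundle on the Grassmann bundle $Y$ of $a$-planes
in $\HHH$. Then $G^r_d(C) \subseteq Y$ is the zero locus of the map from $\VVV$ to
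$\pi_*(\LLL(tP)/\LLL)$ \cite[IV.3]{ACGH}. The latter bundle has rank $t$ and trivial
Chern classes. The localized top Chern class \cite[Sec. 14.1]{Fulton} is therefore a
$\rho$-dimensional cycle class $[G]$ on $G^r_d(C)$ whose image in $Y$ is
$s_{(t^a)}(\VVV^*)$. For a cohomology class $Q$ of complex degree $n \leq \rho$, we
define the normalized intersection number
\begin{equation}
I(Q) \coloneqq \frac{H_{(s^a)}}{g!} \int_{[G]} Q \cdot \theta^{\rho-n}.
\end{equation}
Note that $I(\theta Q) = I(Q)$ when $n<\rho$. The following is a form of the
Harris--Tu formula \cite{HT}.

\begin{proposition}
\label{harris-tu}
If $|\mu| \leq \rho$ and $\ell(\mu) \leq a$, then
\begin{equation*}
I(s_\mu(\VVV^*)) = \frac{(a)_\mu}{H_\mu \, (b)_\mu}.
\end{equation*}
\end{proposition}

\begin{proof}
We have $s_\mu(\VVV^*) s_{(t^a)}(\VVV^*) = s_{\mu+(t^a)}(\VVV^*)$. The Gysin formula
for Grassmann bundles \cite{JLP} pushes this forward to $s_{\mu+(s^a)}(\HHH^*)$. By
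\eqref{picard}, we get $I(s_\mu(\VVV^*)) = H_{(s^a)}/H_{\mu+(s^a)}$. The polynomials
$s_{\mu+(s^a)}$ and $s_\mu$ in $a$ variables agree at $(1,\dots,1)$, so
\begin{equation*}
\frac{(a)_\mu}{H_\mu} = \frac{(a)_{(s^a)} \, (b)_\mu}{H_{\mu+(s^a)}}.
\end{equation*}
Since $(a)_{(s^a)} = H_{(s^a)}$, the formula follows.
\end{proof}

The maps $\phi_{L,V}$ are the fibers of a bundle map $\Sym^m \VVV \to \FFF$ on
$G^r_d(C)$. From now on, $Z_k$ denotes the class \eqref{porteous} for this map. It
has degree $n=(A-k)(B-k)$.

\begin{proposition}
\label{nonvanishing}
If $I(Z_k \cdot Q) \neq 0$ for some class $Q$ of degree at most $\rho-n$, then
$\Sigma_k$ is nonempty and has dimension at least $\rho-n$.
\end{proposition}

\begin{proof}
Write $[G]$ as an integer combination of $\rho$-dimensional subvarieties of
$G^r_d(C)$. One of them, say $X$, has $Z_k \cap [X] \neq 0$. This class is
represented by a cycle of dimension $\rho-n$ supported on $\Sigma_k \cap X$.
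\end{proof}

\section{Twisting and Laguerre Wronskians}
\label{Twisting}

\subsection{A family of polynomials}
For a partition $\mu$ and an integer $\beta \geq \ell(\mu)$, define
\begin{equation}
W^\beta_\mu(z) \coloneqq \sum_{\nu \subseteq \mu} d^\beta_{\mu\nu}
\frac{(-z)^{|\nu|}}{H_\nu}.
\end{equation}
These polynomials govern the twists of both $\VVV^*$ and $\FFF$.

\begin{proposition}
\label{twists}
Let $z>0$. If $|\mu| \leq \rho$, $\ell(\mu) \leq a$ and $\ell(\nu) \leq B$, then
\begin{align}
\label{twist-source}
I\big(s_\mu(\VVV^*\langle -\theta/z \rangle)\big)
&= \frac{(a)_\mu}{(b)_\mu} \, (-1/z)^{|\mu|} \, W^b_\mu(z), \\
\label{twist-target}
s_\nu(\FFF\langle m\theta/z \rangle) &= (m\theta/z)^{|\nu|} \, W^B_\nu(mz).
\end{align}
\end{proposition}

\begin{proof}
Equation~\eqref{content-form} shows that
$d^a_{\mu\kappa} (a)_\kappa/(b)_\kappa = d^b_{\mu\kappa} (a)_\mu/(b)_\mu$ for
$\kappa \subseteq \mu$. Thus \eqref{twist-source} follows from \eqref{lascoux} and
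Proposition~\ref{harris-tu}. Equation~\eqref{twist-target} follows from
\eqref{lascoux} and \eqref{picard}.
\end{proof}

We next locate the real zeros of $W^\beta_\mu$. The nonvanishing of determinants of
orthogonal polynomials away from their zeros goes back to Karlin and McGregor
\cite{KM}. We give a direct proof of the version we need.

\begin{lemma}
\label{laguerre}
Let $\mu$ have $l \geq 1$ parts, let $\beta \geq l$, and put
\begin{equation*}
z_\pm \coloneqq \left( \sqrt{\beta+\mu_1-1} \pm \sqrt{\mu_1+l-2} \right)^2.
\end{equation*}
Then $W^\beta_\mu(z)>0$ for $z<z_-$, and $(-1)^{|\mu|} W^\beta_\mu(z)>0$ for $z>z_+$.
\end{lemma}

\begin{proof}
The leading term of $W^\beta_\mu$ is $(-z)^{|\mu|}/H_\mu$. It therefore suffices to
show that $W^\beta_\mu(z) \neq 0$ for real $z \notin [z_-,z_+]$.

Put $\alpha = \beta-l$ and $n_i = \mu_i+l-i$. The Laguerre polynomials are
\begin{equation*}
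L^{(\alpha)}_j(z) = \sum_{i=0}^j \binom{j+\alpha}{i+\alpha} \frac{(-z)^i}{i!}.
\end{equation*}
The Cauchy--Binet formula and the identity
$\det(1/(\nu_i-i+j)!) = 1/H_\nu$ give
\begin{equation}
\label{wronskian}
W^\beta_\mu(z) = \det\left( \Big(-\frac{d}{dz}\Big)^{l-j} L^{(\alpha)}_{n_i}(z)
\right)_{1 \leq i,j \leq l}.
\end{equation}

Let $M = n_1$, so that $z_\pm = (\sqrt{M+\alpha} \pm \sqrt{M-1})^2$. Let $P_j$ be the
monic multiple of $L_j^{(\alpha)}$. The recurrence
$P_{j+1} = (z-2j-\alpha-1)P_j - j(j+\alpha)P_{j-1}$ shows that $P_0,\dots,P_M$ are the
leading principal minors of $z-J$. Here $J$ is the symmetric $M \times M$ matrix with
quadratic form
\begin{equation*}
J(w) = \sum_{i=1}^M \left( \sqrt{i+\alpha}\, w_i + \sqrt{i}\, w_{i+1} \right)^2,
\qquad w_{M+1}=0.
\end{equation*}
We claim that the eigenvalues of $J$ lie in $[z_-,z_+]$. This is clear for $M=1$, and
the upper bound is the triangle inequality. For the lower bound with $M>1$, put
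$\tau = \sqrt{(M-1)/(M+\alpha)}<1$. The inequality
$(X+Y)^2 \geq (1-\tau)(X^2-Y^2/\tau)$ gives
\begin{equation*}
J(w) \geq (1-\tau) \sum_{i=1}^M \left( i+\alpha-\frac{i-1}{\tau} \right) w_i^2
\geq z_- \sum_{i=1}^M w_i^2,
\end{equation*}
because the coefficient is smallest at $i=M$.

Now fix a real number $z \notin [z_-,z_+]$. The matrix $z-J$ is definite, so the
products $P_j(z)P_{j+1}(z)$ for $0 \leq j<M$ are nonzero and have a common sign
$\varepsilon$. Put $F_j(y) = P_j(z+\varepsilon y)/P_j(z)$. The Christoffel--Darboux
formula \cite[Thm. 3.2.2]{Szego} becomes
\begin{equation}
\label{cd}
F_{j+1}-F_j = y \, \gamma_j S_j, \qquad S_j \coloneqq \sum_{i=0}^j \omega_i F_i,
\end{equation}
where $\gamma_j = \eta_j/|P_j(z)P_{j+1}(z)|$, $\omega_i = P_i(z)^2/\eta_i$, and
$\eta_i>0$ is the squared norm of $P_i$.

For polynomials $G_1,\dots,G_h$ in $y$, let $\Delta(G_1,\dots,G_h)$ be the
determinant whose $i^{th}$ row lists the coefficients of $1,y,\dots,y^{h-1}$ in
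$G_i$. We show by induction on $h$ that
\begin{equation*}
\Delta(F_{j_1},\dots,F_{j_h})>0 \quad \text{for all } 0 \leq j_1<\cdots<j_h \leq M.
\end{equation*}
The case $h=1$ holds because $F_j(0)=1$. For $h>1$, subtract each row from the next
and expand along the first column. By \eqref{cd}, the result is a positive
combination of the determinants $\Delta(S_{i_1},\dots,S_{i_{h-1}})$ with
$j_1 \leq i_1<j_2 \leq \cdots \leq i_{h-1}<j_h$. Subtracting each row from the next
once more writes each of these as a positive combination of determinants
$\Delta(F_{i'_1},\dots,F_{i'_{h-1}})$ with increasing indices. These are positive by
induction.

By \eqref{wronskian}, the number $W^\beta_\mu(z)$ is a nonzero multiple of
$\Delta(F_{n_l},\dots,F_{n_1})$, so it is nonzero.
\end{proof}

\subsection{Positivity of the degeneracy class}
We can now remove the signs from $Z_k$.

\begin{proof}[Proof of Theorem~\ref{all-ranks}]
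Put $u=A-k$ and $v=B-k$, so that $n=uv$. By \eqref{general-criterion}, there is a
real number $z$ with
\begin{equation}
\label{window}
\sqrt{b+n-1}+\sqrt{n-1} \; < \; \sqrt{z} \; < \;
\frac{\sqrt{B+u-1}-\sqrt{n-1}}{\sqrt{m}}.
\end{equation}
Let $\UUU = \VVV^*\langle -\theta/z \rangle$. Twisting $\Sym^m \VVV$ and $\FFF$ by
$m\theta/z$ in \eqref{porteous} gives
\begin{equation}
\label{twisted-class}
Z_k = \sum_{\nu \subseteq (u^v)} s_\nu(\FFF\langle m\theta/z \rangle) \cdot
s_{\tilde\nu}(\Sym^m \UUU).
\end{equation}

Consider the second factor. A nonempty partition $\mu$ with $|\mu| \leq n$ has
$\mu_1 \leq n$ and $\mu_1+\ell(\mu)-2 \leq n-1$. By the left inequality in
\eqref{window}, Lemma~\ref{laguerre} and \eqref{twist-source}, we have
$I(s_\mu(\UUU))>0$ whenever $|\mu| \leq n$ and $\ell(\mu) \leq a$.
Theorem~\ref{pragacz} now yields
\begin{equation*}
I\big(s_{\tilde\nu}(\Sym^m \UUU)\big) \geq 0 \quad \text{for all } \nu \subseteq (u^v).
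\end{equation*}

Consider the first factor. If $\nu \subseteq (u^v)$ has $l \geq 1$ parts, then
\begin{equation*}
\sqrt{B+\nu_1-1}-\sqrt{\nu_1+l-2}
= \frac{B+1-l}{\sqrt{B+\nu_1-1}+\sqrt{\nu_1+l-2}}
\end{equation*}
is decreasing in $\nu_1$ and $l$. It is therefore at least
$\sqrt{B+u-1}-\sqrt{u+v-2}$. Since $u+v-2 \leq n-1$, this exceeds $\sqrt{mz}$ by
\eqref{window}. By Lemma~\ref{laguerre} and \eqref{twist-target}, the class
$s_\nu(\FFF\langle m\theta/z \rangle)$ is a positive multiple of $\theta^{|\nu|}$.

Every term of \eqref{twisted-class} thus contributes a nonnegative amount to
$I(Z_k)$, and the term $\nu=(u^v)$ contributes a positive amount. The theorem follows
from Proposition~\ref{nonvanishing}.
\end{proof}

\section{Hypersurfaces of degree at least three}
\label{Higher}

In this section and the next, we assume the hypotheses of Theorem~\ref{main}. They
say that $s \geq 0$ and
\begin{equation}
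1 \leq N \leq \rho \leq a-4.
\end{equation}
Since $g=as+\rho$ and $d=g+a-1-s$, we have
\begin{equation}
\label{b-formula}
B = \big((m-1)a-m\big)s + (m-1)\rho + m(a-1)+1.
\end{equation}
We take $k=\min(A,B)-1$ and write $Z=Z_k$. Then $\Sigma_k=\Sigma$ and $n=N$, and
\eqref{general-criterion} reads
\begin{equation}
\label{criterion}
\sqrt{\max(A,B)} \; > \; \sqrt{m(b+N-1)}+(1+\sqrt{m})\sqrt{N-1}.
\end{equation}

\begin{lemma}
\label{divisor}
Inequality \eqref{criterion} holds for every $m \geq 2$ when $N=1$.
\end{lemma}

\begin{proof}
Here $A=B$, and we need $B>mb$. By \eqref{b-formula},
\begin{equation*}
B-mb = \big((m-1)a-2m\big)s+(m-1)(\rho-1).
\end{equation*}
Since $a \geq 5$, this is positive unless $s=0$ and $\rho=1$. In that case
$B=ma<\binom{a+m-1}{m}=A$, a contradiction.
\end{proof}

\begin{proposition}
Theorem~\ref{main} holds for $m \geq 3$.
\end{proposition}

\begin{proof}
We have $d>g-s>4g/5$, so $md>2g-2$. It remains to check \eqref{criterion}. By
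Lemma~\ref{divisor} we may assume $N \geq 2$, so that $a \geq 6$.

We use $(X+Y)^2 \leq 2X^2+2Y^2$, the bound $N-1 \leq a-5$, and \eqref{b-formula}.
Together they show that \eqref{criterion} follows from
\begin{equation}
\label{sufficient}
\big( (1-1/m)a-3 \big) s \; \geq \; 3a-9+2(1+m^{-1/2})^2(a-5).
\end{equation}
On the other hand, $N \leq \rho$ gives
\begin{equation}
\label{s-large}
A \leq B+\rho-1 \leq \big((m-1)a-m\big)s+m(2a-5).
\end{equation}

Suppose $m=3$ and $a \geq 11$. Then $A>30a-51$, so \eqref{s-large} forces
$s \geq 13$. The right side of \eqref{sufficient} is at most $8a-34$, and the left
side is at least $26a/3-39$. So \eqref{sufficient} holds.

Suppose $m \geq 4$ and $(m,a) \neq (4,6)$. Then $A>11ma-9a-14m$. Indeed, this holds
at $(4,7)$ and $(5,6)$, and raising $m$ or $a$ by one increases the left side more
than the right. So \eqref{s-large} forces $s \geq 10$. The right side of
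\eqref{sufficient} is at most $7.5a-31.5$, and the left side is at least $7.5a-30$.
So \eqref{sufficient} holds again.

The pairs $(m,a)=(4,6)$ and $(3,6),\dots,(3,10)$ remain. Solving
$2 \leq N \leq \rho \leq a-4$ by means of \eqref{b-formula} leaves only the following
possibilities.
\begin{equation*}
\begin{array}{c|cccc}
(m,a) & (4,6) & (3,8) & (3,9) & (3,10) \\ \hline
A & 126 & 120 & 165 & 220 \\
b & 13 & 15 & 18 & 21 \\
\text{largest } N & 2 & 2 & 4 & 4
\end{array}
\end{equation*}
In each column, $\sqrt{A}$ exceeds the right side of \eqref{criterion}.
\end{proof}

\section{Quadrics}
\label{Quadrics}

Now let $m=2$, so that $A=a(a+1)/2$. Equation~\eqref{b-formula} gives
\begin{equation*}
A-B = \tfrac{1}{2}(a-2)(a-1-2s)-\rho.
\end{equation*}
The condition $|A-B|<\rho \leq a-4$ forces $a-1-2s \in \{1,2,3\}$. This leaves four
families, each with an integer parameter $q \geq 3$.
\begin{equation*}
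\begin{array}{c|c|c|c|c|c}
\text{family} & a & b & & \rho & \text{range of } N \\ \hline
\mathrm{I} & 2q & 3q-1 & A \geq B & q-N & 1 \leq N \leq q/2 \\
\mathrm{I}' & 2q & 3q-1 & A<B & q-2+N & 2 \leq N \leq q-2 \\
\mathrm{II} & 2q+1 & 3q & A>B & 2q-N & 3 \leq N \leq q \\
\mathrm{III} & 2q & 3q-2 & A>B & 3q-2-N & q+2 \leq N \leq (3q-2)/2
\end{array}
\end{equation*}
In all four, $2 \leq s<a-1$. In particular $d>g$, so $2d>2g-2$.

\subsection{Cases covered by positivity}
In families I, $\mathrm{I}'$ and II, the right side of \eqref{criterion} is less than
$(1+3\sqrt{2})\sqrt{q}$. In family III it is less than
$(3+(1+\sqrt{2})\sqrt{3/2})\sqrt{q}$. The left side is at least $\sqrt{q(2q+1)}$.
Hence \eqref{criterion} holds for $q \geq 14$ in the first three families and for
$q \geq 18$ in the last. Substituting the smaller values of $q$, with $\sqrt{A}$ on
the left, shows that \eqref{criterion} holds in the following cases:
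\begin{itemize}
\item families I and $\mathrm{I}'$, when $q \geq 11$ or $N \leq q-4$ (and when $N=1$,
by Lemma~\ref{divisor});
\item family II, when $q \geq 12$;
\item family III, when $q \geq 17$.
\end{itemize}
Theorem~\ref{all-ranks} applies in these cases, which include all those with
$r \geq 32$.

\subsection{Cases covered by a prime}
For the finitely many other cases, we show that some intersection number of $Z$ is
nonzero by working at a prime. Reduction modulo primes was used for a similar purpose
in rank two Brill--Noether theory by Lange, Newstead and Park \cite{LNP}.

By \eqref{porteous} and \eqref{picard}, we have
\begin{equation}
\label{quadric-class}
Z = \sum_{n=0}^N \frac{(-4\theta)^{N-n}}{(N-n)!} \, f_n(\Sym^2 \VVV^*),
\end{equation}
where $f_n$ is the elementary symmetric function $e_n$ if $A \geq B$, and the
complete symmetric function $h_n$ if $A<B$. Let $\kappa$ be the coefficient of
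$s_{(N)}(\VVV^*)$ in $f_N(\Sym^2 \VVV^*)$. Setting all Chern roots but one to zero
shows that $\kappa$ is the coefficient of $x^N$ in $(1+2x)(1+x)^{a-1}$ or in
$(1-2x)^{-1}(1-x)^{1-a}$, respectively. Thus
\begin{equation}
\kappa = \frac{a+N}{N}\binom{a-1}{N-1} \quad \text{if } A \geq B, \qquad
\kappa = \sum_{i=0}^N \binom{a+N-1}{i} \quad \text{if } A<B.
\end{equation}

\begin{lemma}
\label{prime}
Suppose there is a prime $p$ with $b+N-1 \leq p \leq b+\rho-1$ which does not divide
$\kappa$. Then $\Sigma$ is nonempty and has dimension at least $\rho-N$.
\end{lemma}

\begin{proof}
Write $p=b+n-1$, so that $N \leq n \leq \rho$. The number
$I(Z \cdot h_{n-N}(\VVV^*))$ is a $\ZZ_{(p)}$-linear combination of the numbers
$I(s_\mu(\VVV^*))$ with $|\mu| \leq n$. In this combination, $\mu=(n)$ has
coefficient $\kappa$.

We now use Proposition~\ref{harris-tu}. The factors of $H_\mu$ and $(a)_\mu$ are
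positive integers less than $p$. The same holds for $(b)_\mu$ unless $\mu=(n)$, in
which case one factor equals $p$. So exactly one term has negative $p$-adic
valuation, and the sum is nonzero. Proposition~\ref{nonvanishing} applies.
\end{proof}

In family $\mathrm{I}'$, the cases left open have $q \leq 10$ and $N \in \{q-3,q-2\}$.
Lemma~\ref{prime} settles all of them with the following primes.
\begin{equation*}
\begin{array}{c|ccccccccccccc}
q & 4 & 5 & 5 & 6 & 6 & 7 & 7 & 8 & 8 & 9 & 9 & 10 & 10 \\
N & 2 & 2 & 3 & 3 & 4 & 4 & 5 & 5 & 6 & 6 & 7 & 7 & 8 \\ \hline
p & 13 & 17 & 17 & 23 & 23 & 23 & 29 & 29 & 29 & 37 & 37 & 37 & 37 \\
\kappa \bmod p & 7 & 16 & 10 & 10 & 9 & 17 & 1 & 8 & 3 & 15 & 25 & 18 & 23
\end{array}
\end{equation*}

In the other three families we have $A \geq B$. The condition $p \nmid \kappa$ is then
automatic, because $p \geq b+N-1>a+N$. So we only need a prime in the interval
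$[b+N-1,b+\rho-1]$. For fixed $q$ these intervals are nested, since $N+\rho$ is
constant.

In family I, the cases left open are $(q,N)=(4,2)$, $(5,2)$ and $(6,3)$, and the prime
$19$ settles the last. For families II and III, the tables below give a prime that
works for every $N$ in the family except those listed.
\begin{equation*}
\begin{array}{c|ccccccccc}
\mathrm{II}: \; q & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 \\ \hline
p & 11 & - & 19 & 23 & 29 & 31 & 37 & 37 & 43 \\
\text{except } N= & & 3,4 & & & 6,7 & & 8,9 & 9,10 &
\end{array}
\end{equation*}
\begin{equation*}
\begin{array}{c|ccccccccccc}
\mathrm{III}: \; q & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16 \\ \hline
p & 23 & - & 31 & 37 & 41 & 47 & 47 & 53 & 59 & 61 & 67 \\
\text{except } N= & & 9 & 11 & & & 15 & 15,16,17 & 18 & & 20,21 & 23
\end{array}
\end{equation*}

\subsection{The last twenty cases}
Twenty triples $(a,b,N)$ remain, all with $A>B$. For these we evaluate $I(Z)$
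directly. Let $r_\mu$ be the coefficient of $s_\mu$ in
$\prod_{1 \leq i \leq j \leq a}(1+x_i+x_j)$. As in \cite[Sec. 4]{BRT}, multiplying this
product by the Vandermonde determinant gives
$\det\big(x_j^{a-i}(1+x_j)^{a-i}(1+2x_j)\big)$. Extracting coefficients, we obtain
\begin{equation}
r_\mu = \det\left( \binom{a-i}{\mu_j-j+i}+2\binom{a-i}{\mu_j-j+i-1}
\right)_{1 \leq i,j \leq \ell(\mu)}.
\end{equation}
By \eqref{quadric-class} and Proposition~\ref{harris-tu},
\begin{equation}
\label{explicit}
I(Z) = \sum_{n=0}^N \frac{(-4)^{N-n}}{(N-n)!} E_n, \qquad
E_n \coloneqq \sum_{\mu \vdash n} \frac{r_\mu \, (a)_\mu}{H_\mu \, (b)_\mu}.
\end{equation}

For five of the triples, this finite sum has the following values.
\begin{equation*}
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccccc}
(a,b,N) & (8,11,2) & (10,14,2) & (9,12,3) & (9,12,4) & (14,19,9) \\ \hline
I(Z) & \dfrac{31}{11} & \dfrac{640}{91} & \dfrac{220}{39} & \dfrac{97}{26}
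& \dfrac{59411855243}{982497600}
\end{array}
\end{equation*}

For the other fifteen, let $p$ be the largest prime below $b+N-1$ and put $c=p-b$. In
each case $c>0$, and a term of $E_n$ with $n \leq N$ is $p$-integral unless
$\mu_1>c$. As in the proof of Lemma~\ref{prime}, the number $E_{c+1}$ has $p$-adic
valuation $-1$. Therefore only partitions with $\mu_1>c$ contribute to the residues of
$E_n/E_{c+1}$ and $I(Z)/E_{c+1}$ modulo $p$. There are at most twelve such partitions
of each size $n \leq N$, and the residues are as follows.
\begin{equation*}
\begin{array}{c|c|l|l|l}
(a,b) & p & E_n/E_{c+1} \text{ for } n=c+1,c+2,\dots & N & I(Z)/E_{c+1} \\ \hline
(15,21) & 23 & 1,\ 16,\ 17,\ 17,\ 18 & 6,\ 7 & 5,\ 18 \\
(19,27) & 31 & 1,\ 6,\ 30,\ 27,\ 5 & 8,\ 9 & 27,\ 1 \\
(21,30) & 37 & 1,\ 19,\ 21 & 9,\ 10 & 15,\ 27 \\
(16,22) & 31 & 1,\ 10 & 11 & 6 \\
(22,31) & 43 & 1,\ 5,\ 18 & 15 & 6 \\
(24,34) & 47 & 1,\ 28,\ 43,\ 39 & 15,\ 16,\ 17 & 24,\ 33,\ 2 \\
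(26,37) & 53 & 1,\ 36 & 18 & 32 \\
(30,43) & 61 & 1,\ 10,\ 40 & 20,\ 21 & 6,\ 8 \\
(32,46) & 67 & 1,\ 19 & 23 & 15
\end{array}
\end{equation*}
No entry of the last column is zero. Hence $I(Z) \neq 0$ in all twenty cases, and
Proposition~\ref{nonvanishing} completes the proof of Theorem~\ref{main}. \qed

\section{Conclusion}
\label{Open}

By Theorem~\ref{main}, Conjecture~\ref{smrc} is now equivalent to the upper bound
$\dim \Sigma \leq \rho-N$. Our argument gives no information about that bound, since
it applies equally to special curves.

The proof of Theorem~\ref{all-ranks} shows that $\VVV^*\langle -\theta/z \rangle$ and
$\FFF\langle m\theta/z \rangle$ have positive Schur numbers in low degree, as ample
bundles would. For ample bundles, Fulton and Lazarsfeld \cite{FLconnected} proved that
degeneracy loci of positive expected dimension are connected as well as nonempty.

\begin{problem}
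Is $\Sigma$ connected whenever $N<\rho<r-2$?
\end{problem}

For small $r$, our treatment of quadrics shows only that $Z$ is nonzero. The
coefficients $r_\mu$ have a positive combinatorial formula in terms of reverse flagged
fillings \cite[Sec. 4]{BRT}, which suggests a more uniform approach.

\begin{problem}
Find a cancellation-free combinatorial formula for the sum \eqref{explicit} when
$N \leq \rho<r-2$.
\end{problem}

\end{document}
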